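\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title{Sharp Li--Yau inequalities for nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The direct analog of the Li--Yau inequality, with the carr\'e du champ in place of the squared gradient, is false for the fractional heat equation. We show that it becomes true, with the optimal constant, if centered differences are used. This holds for every symmetric L\'evy operator with a bounded heat kernel, without any scaling, isotropy or regularity of the jumping measure. The Harnack inequality of Li and Yau extends to the same class. Moreover, we prove a sharp gradient estimate for all symmetric stable operators, determine the best constant in an inequality of Weber and Zacher, and show that the heat kernel is exactly Gaussian with respect to a family of metrics, as conjectured by Jacob, Knopova, Landwehr and Schilling. For the fractional Laplacian, the gradient estimate and the Harnack inequality are also proved on manifolds with nonnegative Ricci curvature.
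\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $u$ be a positive solution to $\partial_t u-\Delta u=0$ in $(0,T)\times\R^d$. The inequality of P.~Li and S.-T.~Yau \cite{LiYa86} states that
\begin{equation}\label{eq:LY}
|\nabla\log u|^2\le \frac{d}{2t}+\partial_t\log u .
\end{equation}
Its integrated form is the Harnack inequality
\begin{equation}\label{eq:LYH}
u(s,x)\le u(t,y)\Big(\frac ts\Big)^{\frac d2}\exp\Big(\frac{|x-y|^2}{4(t-s)}\Big),\qquad 0<s<t<T .
\end{equation}
All constants are optimal, and both estimates remain true on complete manifolds with nonnegative Ricci curvature.

Kassmann and Weidner \cite[Section 1.3]{KaWe23} explain that \eqref{eq:LY} also produces the weights in Aronson's proof \cite{Aro67} of Gaussian upper bounds. In order to carry that proof over to nonlocal operators, they examine the inequality
\begin{equation}\label{eq:false}
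\frac{\Gamma^\nu(u^{1/2})}{u}\le\frac{d}{\alpha t}+\partial_t\log u
\end{equation}
for solutions to $\partial_tu+(-\Delta)^{\alpha/2}u=0$, where $\Gamma^\nu$ is the carr\'e du champ, see \eqref{eq:cdc}. They find that it is false: at the pole of the heat kernel, the right-hand side vanishes and the left-hand side does not. This is one of their reasons for removing the long jumps from the operator.

The question of a Li--Yau theory for the fractional Laplacian had been raised by Garofalo \cite{Gar19}. The classical proof is not available, since $(-\Delta)^{\alpha/2}$ satisfies no Bakry--\'Emery condition with finite dimension, see \cite{SWZ20}. Weber and Zacher \cite{WeZa23} used bounds for the fractional heat kernel and its derivatives to prove
\begin{equation}\label{eq:WZ}
(-\Delta)^{\alpha/2}\log u\le\frac{C_{d,\alpha}}{t}.
\end{equation}
Their constant is a supremum of singular integrals, which they evaluate for $\alpha=1$.

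\subsection{Main results}
We prove that \eqref{eq:LY} and \eqref{eq:LYH} have exact counterparts for the operators
\[
Lf(x)=\frac12\int_{\R^d}\big(f(x+z)+f(x-z)-2f(x)\big)\,\nu(\mathrm dz).
\]
Here $\nu$ is any symmetric L\'evy measure, i.e., an even measure on $\R^d\setminus\{0\}$ which integrates $1\wedge|z|^2$. The symbol of $-L$ is $\psi(\xi)=\int(1-\cos(\xi\cdot z))\,\nu(\mathrm dz)$. Our only assumption is
\begin{equation}\label{eq:B}\tag{B}
e^{-t\psi}\in L^1(\R^d)\quad\text{for every }t>0 .
\end{equation}
It says precisely that the heat kernel $p_t$ of $L$ exists and is bounded. We write
\[
p_t(x)=\frac1{(2\pi)^{d}}\int_{\R^d}\cos(x\cdot\xi)e^{-t\psi(\xi)}\dd\xi,\qquad q_t(x)=\frac{p_t(x)}{p_t(0)},\qquad \gamma(t)=-\partial_t\log p_t(0).
\]
The main examples are the nondegenerate symmetric $\alpha$-stable operators, $\alpha\in(0,2)$. They are given by
\begin{equation}\label{eq:stable}\tag{S$_\alpha$}
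\psi(\xi)=\int_{\mathbb S^{d-1}}|\xi\cdot\theta|^\alpha\,\omega(\mathrm d\theta)>0,\qquad\xi\ne0,
\end{equation}
with a finite measure $\omega$, which may be singular. For these operators, $\gamma(t)=\frac d{\alpha t}$.

By a \emph{positive solution} to $\partial_tu-Lu=0$ we mean a function $u(t,\cdot)=p_t*\mu$ which is finite on $(0,T)\times\R^d$, where $\mu\neq0$ is a nonnegative Borel measure. For the fractional Laplacian, every nontrivial nonnegative solution is of this form, see \cite{BPSV14}, \cite{BSV17}. The pointwise meaning of $\partial_tu$ is fixed in Lemma~\ref{lemma:time}. Besides the carr\'e du champ, we use a centered version of it:
\begin{equation}\label{eq:cdc}
\begin{split}
\Gamma^\nu(f)(x)&=\int_{\R^d}\big(f(x+z)-f(x)\big)^2\nu(\mathrm dz),\\
\Gamma^\nu_c(f)(x)&=\frac12\int_{\R^d}\big(f(x+z)-f(x-z)\big)^2\nu(\mathrm dz).
\end{split}
\end{equation}

\begin{theorem}\label{thm:main}
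Assume \eqref{eq:B}. Then $p_t>0$, and every positive solution $u$ satisfies
\begin{equation}\label{eq:main}
\frac{\Gamma^\nu_c(u^{1/2})}{u}\le\gamma(t)+\partial_t\log u\qquad\text{in }(0,T)\times\R^d .
\end{equation}
Moreover, for all $0<s<t<T$ and $x,y\in\R^d$:
\begin{equation}\label{eq:Harnack}
u(s,x)\le u(t,y)\,\frac{p_s(0)}{p_t(0)}\,\frac{p_{t-s}(0)}{p_{t-s}(x-y)} .
\end{equation}
Both estimates are equalities for $u(t,\cdot)=p_t$ and $x=y=0$.
\end{theorem}

Thus \eqref{eq:false} holds for every operator of the form \eqref{eq:stable}, with the same constant $\frac d{\alpha t}$, once $\Gamma^\nu$ is replaced by $\Gamma^\nu_c$. For the fractional Laplacian and $f\in C_b^2(\R^d)$, one has $\Gamma^\nu_c(f)\to4|\nabla f|^2$ as $\alpha\to2$, so the limiting form of \eqref{eq:main} is \eqref{eq:LY}. If $p_t$ is the Gaussian kernel, then \eqref{eq:Harnack} is exactly \eqref{eq:LYH}.

The same proof yields the best constants in the two nonlocal inequalities considered before.

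\begin{theorem}\label{thm:onesided}
Assume \eqref{eq:B}. Every positive solution $u$ satisfies
\begin{align}
\frac{\Gamma^\nu(u^{1/2})}{u}&\le 2\int_{\R^d}\big(1-q_t^{1/2}\big)\dd\nu+\partial_t\log u,\label{eq:sqrt}\\
-L\log u&\le\int_{\R^d}\log\frac1{q_t}\dd\nu,\label{eq:log}
\end{align}
the latter provided that its right-hand side is finite. Both estimates are equalities for $u(t,\cdot)=p_t$ and $x=0$. The first term on the right-hand side of \eqref{eq:sqrt} is at most $2\gamma(t)$.
\end{theorem}

In particular, \eqref{eq:false} is true with $\frac{2d}{\alpha t}$. This provides the weights for Aronson's estimate without truncation that were missing in \cite{KaWe23}, see Corollary~\ref{cor:Aronson}. Furthermore, the best constant in \eqref{eq:WZ} is
\begin{equation}\label{eq:C}
C_{d,\alpha}=\int_{\R^d}\log\frac{p_1(0)}{p_1(z)}\,\nu(\mathrm dz).
\end{equation}
We show in Lemma~\ref{lemma:limit} that $C_{d,\alpha}\to d/2$ as $\alpha\to2$.

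For stable operators there is also a sharp estimate for the ordinary gradient.

\begin{theorem}\label{thm:gradient}
Assume \eqref{eq:stable} and let $S=\int\xi\otimes\xi\,e^{-\psi(\xi)}\dd\xi\big/\int e^{-\psi(\xi)}\dd\xi$. Every positive solution $u$ is continuously differentiable in $x$ and satisfies
\begin{equation}\label{eq:gradient}
\frac{t^{\frac2\alpha-1}}{\alpha}\,\big\langle S^{-1}\nabla\log u,\nabla\log u\big\rangle\le\frac d{\alpha t}+\partial_t\log u .
\end{equation}
The constant $d/\alpha$ cannot be lowered, and $S^{-1}$ is the largest symmetric matrix for which \eqref{eq:gradient} holds.
\end{theorem}

For the fractional Laplacian, \eqref{eq:gradient} reads
\begin{equation}\label{eq:fracLY}
b_{d,\alpha}\,t^{\frac2\alpha-1}|\nabla\log u|^2\le\frac d{\alpha t}+\partial_t\log u,\qquad b_{d,\alpha}=\frac{\Gamma(1+\frac d\alpha)}{\Gamma(\frac{d+2}\alpha)},
\end{equation}
and $b_{d,2}=1$. In Theorem~\ref{thm:manifold} we prove \eqref{eq:fracLY} and \eqref{eq:Harnack}, with the Euclidean constants, for the fractional Laplacian on every complete manifold with nonnegative Ricci curvature. Equality in \eqref{eq:fracLY} at a single point forces the manifold to be $\R^d$.

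Our last result concerns the heat kernel itself. It identifies the object which replaces $|x-y|/\sqrt{4t}$.

\begin{theorem}\label{thm:metric}
Assume \eqref{eq:B}, where $\psi$ may in addition contain a nonnegative quadratic form. Define $\delta_t\ge0$ by
\[
p_t(x-y)=p_t(0)\,e^{-\delta_t(x,y)^2}.
\]
Then for every $t>0$, $\delta_t$ is a metric on $\R^d$ which generates the Euclidean topology. Moreover, $\delta_{s+t}(x,z)^2\le\delta_s(x,y)^2+\delta_t(y,z)^2$ for all $s,t>0$ and $x,y,z\in\R^d$.
\end{theorem}

That $\delta_t$ should be a metric was put forward by Jacob, Knopova, Landwehr and Schilling \cite{JKLS12}. They verified it for several families of processes and left the general case open.

Let us compare these results with earlier work. The closest is \cite{WeZa23}, which contains \eqref{eq:WZ} and a Harnack inequality for the fractional heat equation. A sharp Harnack bound for $\alpha=d=1$ was found in \cite{DeSi23}. Harnack inequalities for global solutions with non-explicit constants are proved in \cite{BSV17} and, for measurable kernels comparable to $|z|^{-d-\alpha}$, in \cite{LiWe24}. In all these works the heat kernel is comparable to a radial function with a known profile. No such description is available under \eqref{eq:B}, and even for stable operators the Harnack inequality for local solutions can fail, see \cite{BoSz07}. Li--Yau inequalities on graphs have been derived from modified curvature conditions in \cite{BHL15}, \cite{DKZ21}.

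Two limitations should be mentioned. In $\R^d$, our sharp inequalities concern translation invariant operators, as does \eqref{eq:LY}. Measurable coefficients appear only in Corollary~\ref{cor:Aronson}. Also, unlike \eqref{eq:LYH}, the constant in \eqref{eq:Harnack} is not claimed to be optimal for each fixed choice of $s,t,x,y$. It is optimal for $x=y$, and for all $x,y$ in the limit $s\to0$.

\subsection{Strategy of proof}
The reason for the failure of \eqref{eq:false} is that $\Gamma^\nu$ sees the even part of the increment $z\mapsto u(x+z)-u(x)$, which does not vanish at a maximum. The centered operator $\Gamma_c^\nu$ sees only the odd part. We control the even part by the three-point inequality
\begin{equation}\label{eq:three}
u(t,x+z)\,u(t,x-z)\ge q_t(z)^2\,u(t,x)^2 .
\end{equation}
For the heat equation, this is the finite difference form of Hamilton's estimate $\nabla^2\log u\ge-\frac1{2t}I$, see \cite{Ham93}. Integrating \eqref{eq:three} against $\nu$ gives the differential inequalities. Inserting it into the Chapman--Kolmogorov equation gives \eqref{eq:Harnack}. Iterating it along the Euclidean algorithm gives the triangle inequality for $\delta_t$. No pointwise bound for $p_t$ is used in these steps.

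Inequality \eqref{eq:three} comes from a different area. Regev and Stephens-Davidowitz \cite{ReSt17} discovered it for periodized Gaussians. Price \cite{Pri17} transferred it to random walks on finite abelian groups, in order to show that $q_t$ increases with $t$. Our Lemma~\ref{lemma:three} is the version of their inequality for infinitely divisible densities. We prove it directly, by the duplication of variables due to Ginibre \cite{Gin70}. To our knowledge, its role in Li--Yau theory has not been noticed before. The passage from the heat kernel to general solutions by convexity is the reduction principle of \cite{WeZa23}.

The gradient estimate \eqref{eq:gradient} needs another idea. A symmetric stable density is a mixture of Gaussian densities. We show that the mean inverse covariance of this mixture, conditioned on the endpoint $x$, is largest for $x=0$. This follows from the FKG inequality, because $\log\det$ is submodular. On manifolds, \eqref{eq:three} has no meaning, but this second argument survives. There, the required monotonicity is supplied by \eqref{eq:LY}.

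\subsection{Outline}
Section~\ref{sec:prelim} contains the three-point inequality and some auxiliary results. Theorems~\ref{thm:main}--\ref{thm:metric} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:manifold} treats manifolds. The behavior of $C_{d,\alpha}$ as $\alpha\to2$ is studied in Section~\ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelim}

The first two lemmas do not involve time. We state them for the following class.

\begin{definition}
We denote by $\cP$ the set of continuous probability densities $p$ on $\R^d$ whose Fourier transform is integrable and equals $e^{-\psi}$, where
\[
\psi(\xi)=\langle A\xi,\xi\rangle+\int_{\R^d}\big(1-\cos(\xi\cdot z)\big)\,\nu(\mathrm dz)
\]
for a symmetric matrix $A\ge0$ and a symmetric L\'evy measure $\nu$. We write $q=p/p(0)$.
\end{definition}

By Fourier inversion, $q$ is even, vanishes at infinity, and satisfies $q(z)<1$ for $z\ne0$. The class $\cP$ is closed under convolution.

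\begin{lemma}[three-point inequality]\label{lemma:three}
Let $p\in\cP$. Then $p>0$ and
\begin{equation}\label{eq:threep}
p(x+z)\,p(x-z)\ge q(z)^2p(x)^2,\qquad x,z\in\R^d .
\end{equation}
Consequently, under \eqref{eq:B}, every positive solution satisfies \eqref{eq:three}.
\end{lemma}

\begin{proof}
Consider the kernel $W(\xi,\eta)=\exp(-\psi(\xi+\eta)-\psi(\xi-\eta))$. It is continuous and integrable on $\R^{2d}$. If $\nu$ is finite, then
\[
W(\xi,\eta)=g(\xi)g(\eta)\exp\Big(2\int_{\R^d}\cos(\xi\cdot z)\cos(\eta\cdot z)\,\nu(\mathrm dz)\Big),\qquad g(\xi)=e^{-2\langle A\xi,\xi\rangle-\nu(\R^d)} .
\]
The integral is a positive semidefinite kernel in $(\xi,\eta)$. By the Schur product theorem, so are its exponential and $W$. For general $\nu$, we restrict $\nu$ to $\{|z|>\varepsilon\}$ and let $\varepsilon\to0$. Hence $W$ is positive semidefinite in all cases.

Now let $K(a,b)=p(a+b)p(a-b)$. We write both factors as Fourier integrals and call the two frequencies $\xi-\eta$ and $\xi+\eta$. This gives
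\[
K(a,b)=\frac{2^d}{(2\pi)^{2d}}\int_{\R^d}\int_{\R^d}e^{2ia\cdot\xi}e^{-2ib\cdot\eta}\,W(\xi,\eta)\dd\xi\dd\eta .
\]
For real $c_j$, the sum $\sum_{j,k}c_jc_kK(a_j,a_k)$ is therefore a positive multiple of
\[
\iint F(\xi)\overline{F(\eta)}\,W(\xi,\eta)\dd\xi\dd\eta,\qquad F(\xi)=\sum_jc_je^{2ia_j\cdot\xi}.
\]
This integral is nonnegative, as one sees from Riemann sums on $[-R,R]^d\times[-R,R]^d$ and $R\to\infty$. Thus the real symmetric kernel $K$ is positive semidefinite, and $K(a,b)^2\le K(a,a)K(b,b)$. For $a=\frac{x+z}2$, $b=\frac{x-z}2$, this is \eqref{eq:threep}.

The choice $x=z$ yields
\begin{equation}\label{eq:doubling}
q(2z)\ge q(z)^4 .
\end{equation}
Since $q>0$ near the origin, $q>0$ everywhere. Finally, for $u(t,\cdot)=p_t*\mu$, the Cauchy--Schwarz inequality gives
\[
\sqrt{u(t,x+z)u(t,x-z)}\ge\int_{\R^d}\sqrt{p_t(x-w+z)p_t(x-w-z)}\,\mu(\mathrm dw)\ge q_t(z)u(t,x).\qedhere
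\]
\end{proof}

\begin{lemma}\label{lemma:conv}
Let $p,\tilde p\in\cP$. Then for all $x,z\in\R^d$:
\[
\frac{(p*\tilde p)(x+z)}{(p*\tilde p)(0)}\ge\frac{p(x)}{p(0)}\,\frac{\tilde p(z)}{\tilde p(0)} .
\]
\end{lemma}

\begin{proof}
We symmetrize the convolution integral and apply \eqref{eq:threep} to both densities:
\begin{align*}
(p*\tilde p)(x+z)&=\frac12\int_{\R^d}\big(p(x+w)\tilde p(z-w)+p(x-w)\tilde p(z+w)\big)\dd w\\
&\ge\int_{\R^d}\sqrt{p(x+w)p(x-w)}\sqrt{\tilde p(z+w)\tilde p(z-w)}\dd w\\
&\ge\frac{p(x)\tilde p(z)}{p(0)\tilde p(0)}\int_{\R^d}p(w)\tilde p(w)\dd w .
\end{align*}
The last integral equals $(p*\tilde p)(0)$.
\end{proof}

Next, we explain in which sense positive solutions solve the equation. No smoothness in $x$ and no growth condition on $\mu$ is needed.

\begin{lemma}\label{lemma:time}
Assume \eqref{eq:B}. Then $\partial_tp_t=Lp_t$, $\partial_tq_t\ge0$, and
\begin{equation}\label{eq:gamma}
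\gamma(t)=\int_{\R^d}(1-q_t)\dd\nu<\infty .
\end{equation}
If $u(t,\cdot)=p_t*\mu$ is a positive solution, then $Lu(t,x)\in(-\infty,\infty]$ is well defined at every point, and
\begin{equation}\label{eq:Lu}
Lu(t,x)+\gamma(t)u(t,x)=p_t(0)\int_{\R^d}\partial_tq_t(x-w)\,\mu(\mathrm dw).
\end{equation}
For every $x$, the function $u(\cdot,x)$ is locally absolutely continuous with derivative $Lu(\cdot,x)$.
\end{lemma}

We always use $Lu$ as the pointwise version of $\partial_tu$. If $\mu$ is finite, it is the classical derivative.

\begin{proof}
Since $\psi e^{-t\psi}\le\frac2te^{-t\psi/2}$ is integrable, we may differentiate the Fourier integral for $p_t$ and apply Fubini's theorem. This shows $\partial_tp_t=Lp_t$, with an absolutely convergent integral. For $x=0$ we obtain \eqref{eq:gamma}.

The integrand of $Lu$ can be written as
\[
\Big[\frac{u(t,x+z)+u(t,x-z)}2-q_t(z)u(t,x)\Big]-\big(1-q_t(z)\big)u(t,x).
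\]
The bracket is nonnegative by \eqref{eq:three}, and the last term is $\nu$-integrable. Hence $Lu$ is well defined, and $Lu+\gamma u$ is the $\nu$-integral of the bracket. For $u(t,\cdot)=p_t$, this gives $p_t(0)\partial_tq_t=Lp_t+\gamma p_t\ge0$. For general $u$, Tonelli's theorem gives \eqref{eq:Lu}. Another application of Tonelli's theorem yields
\[
\frac{u(t,x)}{p_t(0)}-\frac{u(s,x)}{p_s(0)}=\int_s^t\frac{Lu(r,x)+\gamma(r)u(r,x)}{p_r(0)}\dd r ,
\]
which proves the last assertion.
\end{proof}

Finally, we recall the inequality of Fortuin, Kasteleyn and Ginibre \cite{FKG71} in its continuous form, see \cite{KaRi80}. Unbounded functions are covered by truncation and monotone convergence.

\begin{lemma}[FKG inequality]\label{lemma:FKG}
Let $m$ be a probability measure on $(0,\infty)^k$ which has a positive $C^2$ density $w$ with respect to a product of probability measures. Assume $\partial_i\partial_j\log w\ge0$ for $i\ne j$. If the Borel functions $f,g\ge0$ are nondecreasing in each variable, then
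\[
\int fg\dd m\ge\int f\dd m\int g\dd m .
\]
If $f$ is nondecreasing and $g$ is nonincreasing, the reverse inequality holds.
\end{lemma}

\section{Nonlocal Li--Yau inequalities}\label{sec:proofs}

In this section we prove the four theorems of the introduction. The first two are treated together.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:onesided}]
Fix $(t,x)$. For $z\in\R^d$, let
\[
a=\Big(\frac{u(t,x+z)}{u(t,x)}\Big)^{1/2},\qquad b=\Big(\frac{u(t,x-z)}{u(t,x)}\Big)^{1/2},\qquad\ell=\frac{a^2+b^2-2}2 .
\]
Then $\int\ell\dd\nu=\partial_t\log u(t,x)$, and \eqref{eq:three} says that $ab\ge q_t(z)$. Therefore,
\begin{align*}
\tfrac12(a-b)^2&=\ell+1-ab\le\ell+1-q_t(z),\\
\tfrac12(a-1)^2+\tfrac12(b-1)^2&=\ell+2-a-b\le\ell+2\big(1-q_t(z)^{1/2}\big),\\
-\log(ab)&\le-\log q_t(z).
\end{align*}
We integrate against $\nu$, using \eqref{eq:gamma} in the first line and the symmetry of $\nu$ in the second. This gives \eqref{eq:main}, \eqref{eq:sqrt} and \eqref{eq:log}. For $u(t,\cdot)=p_t$ and $x=0$ we have $a=b=q_t(z)^{1/2}$, so that all three lines are equalities. The bound by $2\gamma(t)$ follows from $q_t^{1/2}\ge q_t$.

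For the Harnack inequality, we apply Lemma~\ref{lemma:conv} to $p_t=p_s*p_{t-s}$ and obtain
\begin{equation}\label{eq:supermult}
q_t(y-w)\ge q_s(x-w)\,q_{t-s}(y-x),\qquad w\in\R^d .
\end{equation}
Integration against $\mu(\mathrm dw)$ yields \eqref{eq:Harnack}. The case of equality is immediate.
\end{proof}

\begin{remark}
(i) The function $\log p_t(0)$ is convex in $t$, so $\frac t2\gamma(t)\le\log\frac{p_{t/2}(0)}{p_t(0)}\le\frac t2\gamma(\frac t2)$. Hence \eqref{eq:main} holds with a term of the classical form $N/t$ in place of $\gamma(t)$ if and only if $p_{t/2}(0)/p_t(0)$ is bounded.

(ii) The jumping measure may depend on time. Suppose that each measure $\int_s^t\nu_r\dd r$ is the L\'evy measure of a density $p_{s,t}\in\cP$. Then Lemma~\ref{lemma:conv} gives \eqref{eq:Harnack} for $u(t,\cdot)=p_{0,t}*\mu$, with $p_{0,s}$, $p_{0,t}$, $p_{s,t}$ in place of $p_s$, $p_t$, $p_{t-s}$.

(iii) Inequality \eqref{eq:threep} also holds for symmetric continuous time random walks on $\Z^d$. To see this, add a Gaussian part and let its variance tend to zero. For the discrete Laplacian, \eqref{eq:log} becomes the sharp estimate $-\Delta\log u\le2d\log\frac{I_0(2t)}{I_1(2t)}$, where $I_0$, $I_1$ are modified Bessel functions. The right-hand side is asymptotic to $\frac d{2t}$ as $t\to\infty$.
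\end{remark}

We now return to Aronson's weighted estimate. Let $k(t;x,y)=k(t;y,x)$ be a Borel function with $0\le k\le\Lambda$, where $\Lambda>0$. Let $\cF=\{f\in L^2(\R^d):\Gamma^\nu(f)\in L^1(\R^d)\}$ and
\[
\cE_t(f,g)=\frac12\int_{\R^d}\int_{\R^d}\big(f(x+z)-f(x)\big)\big(g(x+z)-g(x)\big)k(t;x,x+z)\,\nu(\mathrm dz)\dd x .
\]

\begin{corollary}\label{cor:Aronson}
Assume \eqref{eq:B}. Given $s>0$ and $y\in\R^d$, let
\[
H(t,x)=\frac{p_\tau(x-y)}{p_\tau(0)^2},\qquad\tau=\Lambda(2s-t),\quad t\in[0,s].
\]
Then $\Lambda\Gamma^\nu(H^{1/2})\le-\partial_tH$. If $v\in L^2((0,s);\cF)$ with $\partial_tv\in L^2((0,s);\cF^*)$ solves $\partial_tv+\cE_t(v,\cdot)=0$, then $t\mapsto\int Hv^2\dd x$ is nonincreasing on $[0,s]$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:onesided}, we have $\Gamma^\nu(p_\tau^{1/2})\le\partial_\tau p_\tau+2\gamma(\tau)p_\tau$. Division by $p_\tau(0)^2$ gives the first assertion. Since $H$ and $\partial_tH$ are bounded, it follows that $\Gamma^\nu(H)\le4\|H\|_\infty\Gamma^\nu(H^{1/2})$ is bounded. Hence $Hv$ is an admissible test function. As in \cite{KaWe23}, we use
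\[
(v_1-v_2)(H_1v_1-H_2v_2)\ge-v_1v_2\big(H_1^{1/2}-H_2^{1/2}\big)^2
\]
and $v_1v_2\le\frac12(v_1^2+v_2^2)$. We obtain
\[
\frac{\mathrm d}{\mathrm dt}\int_{\R^d}Hv^2\dd x=\int_{\R^d}v^2\partial_tH\dd x-2\cE_t(v,Hv)\le\int_{\R^d}v^2\big(\partial_tH+\Lambda\Gamma^\nu(H^{1/2})\big)\dd x\le0 .\qedhere
\]
\end{proof}

The gradient estimate rests on the following property of stable densities.

\begin{lemma}\label{lemma:stable}
Assume \eqref{eq:stable} and let $p=p_1$. Then
\begin{equation}\label{eq:cocoercive}
\big\langle S^{-1}\nabla\log p(x),\nabla\log p(x)\big\rangle\le-x\cdot\nabla\log p(x),\qquad x\in\R^d .
\end{equation}
\end{lemma}

\begin{proof}
First, assume that $\omega$ has finite support. Then $\psi(\xi)=\sum_{i=1}^k|\xi\cdot v_i|^\alpha$ for vectors $v_i$ which span $\R^d$. Let $\eta$ be the probability measure on $(0,\infty)$ with Laplace transform $\exp(-\lambda^{\alpha/2})$. For $\sigma\in(0,\infty)^k$, set $Q=Q(\sigma)=2\sum_i\sigma_i\,v_i\otimes v_i$. This matrix is positive definite, and
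\[
e^{-\psi(\xi)}=\int e^{-\frac12\langle Q\xi,\xi\rangle}\,\eta^{\otimes k}(\mathrm d\sigma).
\]
We integrate this identity in $\xi$ against $1$, $\cos(x\cdot\xi)$ and $\xi\otimes\xi$. The first integral shows that $(\det Q)^{-1/2}\eta^{\otimes k}$ is a finite measure. Let $m$ be its normalization. The other two give
\[
q(x)=\int g_x\dd m,\quad\text{where }g_x=e^{-\frac12\langle Q^{-1}x,x\rangle},\qquad\text{and}\qquad S=\int Q^{-1}\dd m .
\]
In particular, $Q^{-1}$ is $m$-integrable. Thus we may differentiate $q$ under the integral and find
\[
\nabla\log p(x)=-S_xx,\qquad S_x:=\frac{\int g_xQ^{-1}\dd m}{\int g_x\dd m}.
\]

We claim that $S_x\le S$. We have $\partial_{\sigma_i}\log\det Q=2\langle Q^{-1}v_i,v_i\rangle$, and therefore
\[
\partial_{\sigma_i}\partial_{\sigma_j}\log\big((\det Q)^{-1/2}\big)=2\langle Q^{-1}v_i,v_j\rangle^2\ge0 .
\]
Hence Lemma~\ref{lemma:FKG} applies to $m$. For every $e\in\R^d$, the function $\langle Q^{-1}e,e\rangle$ is nonincreasing in each $\sigma_i$, whereas $g_x$ is nondecreasing. So $\langle S_xe,e\rangle\le\langle Se,e\rangle$, as claimed. Since $S_x$ is positive definite, it follows that $S^{-1}\le S_x^{-1}$, and
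\[
\langle S^{-1}S_xx,S_xx\rangle\le\langle x,S_xx\rangle .
\]
This is \eqref{eq:cocoercive}.

A general $\omega$ is a weak limit of finitely supported measures $\omega_j$. By equicontinuity, the symbols $\psi_j$ converge to $\psi$ uniformly on $\mathbb S^{d-1}$. Thus $\psi_j(\xi)\ge c|\xi|^\alpha$ for some $c>0$ and all large $j$. By dominated convergence in the Fourier integrals, the corresponding values of $p(x)$, $\nabla p(x)$ and $S$ converge. Since $p(x)>0$ and $S$ is invertible, \eqref{eq:cocoercive} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
The scaling $p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x)$ implies $-x\cdot\nabla p_t=\alpha t\,p_t(0)\,\partial_tq_t$. Together with Lemma~\ref{lemma:stable}, it gives
\begin{equation}\label{eq:gradp}
\frac{t^{\frac2\alpha-1}}\alpha\,\frac{\langle S^{-1}\nabla p_t,\nabla p_t\rangle}{p_t}\le p_t(0)\,\partial_tq_t .
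\end{equation}

Let us check that $u(t,\cdot)=p_t*\mu$ can be differentiated under the integral. Letting $z\to0$ in \eqref{eq:threep}, we get $\nabla^2\log p_t\ge-t^{-2/\alpha}S$. If $e$ is a unit vector in the direction of $\nabla p_t(x)$, Taylor's formula yields
\[
p_t(x+e)\ge c\,p_t(x)\,e^{|\nabla\log p_t(x)|}\ge c\,|\nabla p_t(x)|,
\]
where $c>0$ does not depend on $x$. Fix $t'\in(t,T)$. By \eqref{eq:Harnack}, we conclude that $|\nabla p_t(x+h)|\le Cp_{t'}(x)$ for all $x$ and $|h|\le1$. Since $u(t',\cdot)$ is finite, $u(t,\cdot)$ is $C^1$ and $\nabla u=\nabla p_t*\mu$.

Now the Cauchy--Schwarz inequality gives
\[
\frac{\langle S^{-1}\nabla u,\nabla u\rangle}{u}\le\frac{\langle S^{-1}\nabla p_t,\nabla p_t\rangle}{p_t}*\mu ,
\]
and \eqref{eq:gradient} follows from \eqref{eq:gradp} and \eqref{eq:Lu}.

For optimality, take $u(t,\cdot)=p_t$ and $t=1$. At $x=0$, both sides of \eqref{eq:gradient} vanish, so $d/\alpha$ cannot be lowered. As $x\to0$, we have $\nabla\log u=-Sx+o(|x|)$, and the right-hand side equals $\frac1\alpha\langle Sx,x\rangle+o(|x|^2)$. If \eqref{eq:gradient} holds with a symmetric matrix $B$ in place of $S^{-1}$, then $SBS\le S$, i.e., $B\le S^{-1}$.
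\end{proof}

For Theorem~\ref{thm:metric} we need an elementary fact. Its proof imitates the way in which the values of a binary quadratic form are generated from the parallelogram law in Conway's topograph \cite{Con97}.

\begin{lemma}\label{lemma:subquadratic}
Let $f:\R^d\to[0,\infty)$ be even, and assume that $f(x+z)+f(x-z)\le2f(x)+2f(z)$ for all $x,z$. Then $\sqrt f$ is subadditive.
\end{lemma}

\begin{proof}
Let $B(x,z)=\frac12(f(x)+f(z)-f(x-z))$, which is symmetric in $x,z$. The assumption gives
\begin{equation}\label{eq:step}
f(x+z)\le f(x)+2B(x,z)+f(z),\qquad B(x+z,z)\le B(x,z)+f(z).
\end{equation}
We claim that for all $x,z$ and all coprime integers $j,k\ge0$:
\begin{equation}\label{eq:form}
f(jx+kz)\le j^2f(x)+2jkB(x,z)+k^2f(z).
\end{equation}
We argue by induction on $j+k$. If $jk=0$, then $\{j,k\}=\{0,1\}$, and the claim is trivial. Otherwise, we may assume $1\le j\le k$. The induction hypothesis for the points $x+z$, $z$ and the integers $j$, $k-j$ gives
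\[
f(jx+kz)\le j^2f(x+z)+2j(k-j)B(x+z,z)+(k-j)^2f(z).
\]
Inserting \eqref{eq:step}, we obtain \eqref{eq:form}.

Since $f\ge0$, \eqref{eq:form} shows that $-2B(x,z)\le rf(x)+r^{-1}f(z)$ for every rational $r>0$. Hence $-B(x,z)\le\sqrt{f(x)f(z)}$, which means $\sqrt{f(x-z)}\le\sqrt{f(x)}+\sqrt{f(z)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
We have $p_t\in\cP$. By Lemma~\ref{lemma:three}, the function $f=-\log q_t$ is finite and satisfies the assumptions of Lemma~\ref{lemma:subquadratic}. This gives the triangle inequality for $\delta_t$. Since $f$ is continuous, vanishes only at the origin and tends to infinity at infinity, $\delta_t$ is a metric which generates the Euclidean topology. The last assertion is Lemma~\ref{lemma:conv} for $p_s$ and $p_t$.
\end{proof}

\section{Extension: Manifolds with nonnegative Ricci curvature}\label{sec:manifold}

Let $M$ be a complete, connected Riemannian manifold of dimension $d$ without boundary, and assume $\operatorname{Ric}\ge0$. We denote its distance by $\rho$, the volume of a ball by $V(x,r)$, and the kernel of $e^{\sigma\Delta}$ by $h_\sigma$. Let $\alpha\in(0,2)$, and let $\eta_t$ be the probability measure on $(0,\infty)$ with Laplace transform $\exp(-t\lambda^{\alpha/2})$. It has a positive density and finite negative moments of all orders. The fractional Laplacian on $M$ is
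\begin{equation}\label{eq:fracM}
(-\Delta)^{\alpha/2}f=c_\alpha\int_0^\infty\big(f-e^{\tau\Delta}f\big)\frac{\mathrm d\tau}{\tau^{1+\alpha/2}},\qquad c_\alpha=\frac{\alpha/2}{\Gamma(1-\alpha/2)} .
\end{equation}
Given a finite nonnegative measure $\mu\ne0$, the solution to $\partial_tu+(-\Delta)^{\alpha/2}u=0$ with initial value $\mu$ is
\begin{equation}\label{eq:uM}
u(t,x)=\int_0^\infty v(\sigma,x)\,\eta_t(\mathrm d\sigma),\qquad v(\sigma,x)=\int_Mh_\sigma(x,w)\,\mu(\mathrm dw).
\end{equation}
In this section, $p_t$, $q_t$ and $\nu$ belong to the fractional Laplacian in $\R^d$, and we regard $q_t$ as a function of the radius.

\begin{theorem}\label{thm:manifold}
Let $M$ and $u$ be as above. Then $u$ satisfies \eqref{eq:fracLY} in $(0,\infty)\times M$. If equality holds at some point $(t,x)$, then $M$ is isometric to $\R^d$ and $\mu$ is concentrated at $x$. Moreover, for $0<s<t$ and $x,y\in M$:
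\begin{gather}
u(s,x)\le u(t,y)\Big(\frac ts\Big)^{\frac d\alpha}\frac1{q_{t-s}(\rho(x,y))},\label{eq:HarnackM}\\
(-\Delta)^{\alpha/2}\log u\le\kappa_{d,\alpha}\,\frac{C_{d,\alpha}}t,\qquad\kappa_{d,\alpha}=\Big(\frac d2\Big)^{\frac\alpha2}\frac{\Gamma(\frac d2)}{\Gamma(\frac{d+\alpha}2)},\label{eq:logM}
\end{gather}
where $C_{d,\alpha}$ is the Euclidean constant \eqref{eq:C}.
\end{theorem}

We do not know whether the factor $\kappa_{d,\alpha}$ can be removed. It tends to $1$ as $\alpha\to2$, so the constant in \eqref{eq:logM} tends to the classical value $d/2$.

\begin{proof}
Let $F(\sigma,x)=(4\pi\sigma)^{d/2}v(\sigma,x)$. The inequalities \eqref{eq:LY} and \eqref{eq:LYH} on $M$, see \cite{LiYa86}, state that
\begin{equation}\label{eq:F}
|\nabla F|^2\le F\,\partial_\sigma F,\qquad F(\sigma+\tau,y)\ge e^{-\frac{\rho(x,y)^2}{4\tau}}F(\sigma,x).
\end{equation}
In particular, $F$ is nondecreasing in $\sigma$. We introduce the probability measures
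\[
m_t(\mathrm d\sigma)=p_t(0)^{-1}(4\pi\sigma)^{-d/2}\eta_t(\mathrm d\sigma).
\]
Then $m_t$ is the image of $m_1$ under $\sigma\mapsto t^{2/\alpha}\sigma$, and
\[
U(t,x):=\frac{u(t,x)}{p_t(0)}=\int F(\sigma,x)\,m_t(\mathrm d\sigma),\qquad q_t(r)=\int e^{-\frac{r^2}{4\sigma}}\,m_t(\mathrm d\sigma).
\]
For the fractional Laplacian, polar coordinates give $S=(\alpha b_{d,\alpha})^{-1}I$. Differentiating $q_t$ twice at $r=0$, we therefore find
\begin{equation}\label{eq:moment}
\int\sigma^{-1}m_t(\mathrm d\sigma)=\frac{2\,t^{-2/\alpha}}{\alpha\,b_{d,\alpha}} .
\end{equation}

\emph{Step 1: Gradient estimate.} We use the standard bound $h_\sigma(x,w)+\sigma|\partial_\sigma h_\sigma(x,w)|\le C/V(x,\sqrt\sigma)$, see \cite{LiYa86}, \cite{Gri95}. Together with \eqref{eq:F} and the Bishop--Gromov inequality, it gives
\[
v+\sqrt\sigma\,|\nabla v|+\sigma|\partial_\sigma v|\le C\,\mu(M)\,V(x,1)^{-1}\big(1+\sigma^{-d/2}\big).
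\]
Hence we may differentiate $U(t,x)=\int F(t^{2/\alpha}\sigma,x)\,m_1(\mathrm d\sigma)$ under the integral, and
\[
I_1:=\int\sigma\,\partial_\sigma F\dd m_t=\frac{\alpha t}2\,\partial_tU .
\]
By Lemma~\ref{lemma:FKG} with $k=1$ and by \eqref{eq:moment},
\begin{equation}\label{eq:I2}
I_2:=\int\sigma^{-1}F\dd m_t\le\frac{2\,t^{-2/\alpha}}{\alpha\,b_{d,\alpha}}\,U .
\end{equation}
From \eqref{eq:F} and the Cauchy--Schwarz inequality, we deduce
\[
|\nabla U|^2\le I_1I_2\le b_{d,\alpha}^{-1}\,t^{1-\frac2\alpha}\,U\,\partial_tU .
\]
Since $\partial_t\log U=\frac d{\alpha t}+\partial_t\log u$, this is \eqref{eq:fracLY}.

\emph{Step 2: The case of equality.} If equality holds at $(t,x)$, then either $I_1=0$, or \eqref{eq:I2} is an equality. Since $m_t$ has full support and $\sigma^{-1}$ is strictly decreasing, $F(\cdot,x)$ is constant in both cases. For each $w$, the function $(4\pi\sigma)^{d/2}h_\sigma(x,w)$ is positive and nondecreasing in $\sigma$. Its limit as $\sigma\to0$ is $1$ for $w=x$ and $0$ otherwise. Hence $\mu$ is concentrated at $x$, and $h_\sigma(x,x)=(4\pi\sigma)^{-d/2}$ for all $\sigma$.

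The lower bound $h_\sigma(x,x)\ge c/V(x,\sqrt\sigma)$ of \cite{LiYa86} now shows that $V(x,r)\ge c'r^d$ for all $r$. Under this condition, a theorem of Li \cite{Li86} states that $V(x,\sqrt\sigma)h_\sigma(x,x)\to(4\pi)^{-d/2}|B_1|$ as $\sigma\to\infty$, where $B_1\subset\R^d$ is the unit ball. Thus $V(x,r)/r^d\to|B_1|$. By the rigidity in the Bishop--Gromov inequality, $M$ is isometric to $\R^d$.

\emph{Step 3: Harnack inequality.} Let $G(\sigma,\tau)=(\sigma^{-1}+\tau^{-1})^{-d/2}$, so that $(\sigma+\tau)^{-d/2}=(\sigma\tau)^{-d/2}G(\sigma,\tau)$. Since $\eta_t=\eta_s*\eta_{t-s}$, we have
\[
U(t,y)=\frac{\iint F(\sigma+\tau,y)\,G(\sigma,\tau)\,m_s(\mathrm d\sigma)\,m_{t-s}(\mathrm d\tau)}{\iint G(\sigma,\tau)\,m_s(\mathrm d\sigma)\,m_{t-s}(\mathrm d\tau)} .
\]
We insert the second inequality in \eqref{eq:F}. Both $G$ and $e^{-\rho(x,y)^2/4\tau}F(\sigma,x)$ are nondecreasing in $\sigma$ and in $\tau$. By Lemma~\ref{lemma:FKG} for the product measure $m_s\otimes m_{t-s}$,
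\[
U(t,y)\ge\iint e^{-\frac{\rho(x,y)^2}{4\tau}}F(\sigma,x)\,m_s(\mathrm d\sigma)\,m_{t-s}(\mathrm d\tau)=q_{t-s}(\rho(x,y))\,U(s,x).
\]
This is \eqref{eq:HarnackM}.

\emph{Step 4: Proof of \eqref{eq:logM}.} Fix $t,\tau>0$ and $x\in M$, and set $r=\sqrt{2d\,\tau}$. We claim that
\begin{equation}\label{eq:mean}
\big(e^{\tau\Delta}\log u(t,\cdot)\big)(x)\ge\log u(t,x)+\log q_t(r).
\end{equation}
For $\sigma>0$ and $w,y\in M$, let
\[
Y(y;\sigma,w)=\log\frac{h_\sigma(y,w)}{h_\sigma(x,w)}+\frac{r^2}{4\sigma}.
\]
The function $\log h_\sigma(\cdot,w)$ is smooth and bounded from above, and $\Delta\log h_\sigma(\cdot,w)\ge-\frac d{2\sigma}$ by \eqref{eq:LY}. The diffusion generated by $\Delta$ does not explode. We apply Dynkin's formula up to the minimum of $\tau$ and the exit time from a large ball, and then Fatou's lemma. This gives
\begin{equation}\label{eq:Y}
\int_MY(y;\sigma,w)\,h_\tau(x,y)\dd y\ge0 .
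\end{equation}
Consider the measure $u(t,x)^{-1}e^{-r^2/4\sigma}h_\sigma(x,w)\,\eta_t(\mathrm d\sigma)\,\mu(\mathrm dw)$. Let $Z$ be its mass and $\Pi$ its normalization. By Lemma~\ref{lemma:FKG},
\[
Z=\frac1{U(t,x)}\int e^{-\frac{r^2}{4\sigma}}F(\sigma,x)\,m_t(\mathrm d\sigma)\ge q_t(r).
\]
By Jensen's inequality,
\[
\log\frac{u(t,y)}{u(t,x)}=\log Z+\log\int e^{Y}\dd\Pi\ge\log q_t(r)+\int Y\dd\Pi .
\]
We integrate against $h_\tau(x,y)\dd y$ and use \eqref{eq:Y}. The order of integration may be changed, because $Y_+\le e^Y$ and $e^{\tau\Delta}u(t,\cdot)(x)<\infty$. This proves \eqref{eq:mean}.

For $\lambda>0$, let
\[
J(\lambda)=-c_\alpha\int_0^\infty\log q_t\big(\sqrt{2\lambda\tau}\big)\frac{\mathrm d\tau}{\tau^{1+\alpha/2}}=\lambda^{\alpha/2}J(1).
\]
By \eqref{eq:fracM} in $\R^d$, the measure $\nu$ is the mixture of the Gaussian laws with covariance $2\tau I$ under $c_\alpha\tau^{-1-\alpha/2}\mathrm d\tau$. If $\chi$ is a chi-squared random variable with $d$ degrees of freedom, it follows that
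\[
\frac{C_{d,\alpha}}t=\int_{\R^d}\log\frac1{q_t}\dd\nu=\mathbb E\,J(\chi)=\mathbb E\big[(\chi/d)^{\alpha/2}\big]J(d)=\frac{J(d)}{\kappa_{d,\alpha}} .
\]
This quantity is finite by Lemma~\ref{lemma:limit}. By \eqref{eq:mean}, the integrand in \eqref{eq:fracM} for $f=\log u(t,\cdot)$ has an integrable positive part, and $(-\Delta)^{\alpha/2}\log u\le J(d)$, as desired.
\end{proof}

\begin{remark}
Step 3 does not use the scaling of $\eta_t$. Let $\phi$ be any Bernstein function with $\phi(0)=0$ such that $\psi(\xi)=\phi(|\xi|^2)$ satisfies \eqref{eq:B}. Then \eqref{eq:Harnack} holds for $\partial_t+\phi(-\Delta)$ on $M$, with the Euclidean kernel $p_t$ and with $\rho(x,y)$ in place of $|x-y|$.
\end{remark}

\section{Appendix}\label{sec:appendix}

Here we show that the best constant in \eqref{eq:WZ} converges to the constant of Li and Yau.

\begin{lemma}\label{lemma:limit}
The constant $C_{d,\alpha}$ in \eqref{eq:C} is finite for every $\alpha\in(0,2)$. There is $c>0$, depending only on $d$, such that for $\alpha\in[1,2)$:
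\[
0\le C_{d,\alpha}-\frac d\alpha\le c\,(2-\alpha)\log\frac e{2-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $\alpha\in[1,2)$ and $\varepsilon=2-\alpha$. All constants below depend only on $d$. The density of $\nu$ is comparable to $\varepsilon|z|^{-d-\alpha}$, and $p_1(0)$ and $S$ are bounded. Let $f=-\log q_1$. By \eqref{eq:gamma},
\[
C_{d,\alpha}-\frac d\alpha=\int_{\R^d}\big(f-1+e^{-f}\big)\dd\nu,\qquad 0\le f-1+e^{-f}\le f\wedge f^2 .
\]
By \eqref{eq:doubling}, we have $f(z)\le4^jf(2^{-j}z)$ for all $j\ge0$. Letting $j\to\infty$, we get
\[
f(z)\le\tfrac12\langle Sz,z\rangle\le c_1|z|^2 .
\]

For large $z$, we keep only one long jump. Let $\nu_1$ be the restriction of $\nu$ to $\{|z|>1\}$, and let $m$ be the symmetric infinitely divisible law with L\'evy measure $\nu-\nu_1$ and no Gaussian part. The compound Poisson series gives $p_1\ge e^{-\nu_1(\R^d)}\,\nu_1*m$. Both $\nu_1(\R^d)$ and the second moment $\int_{|z|\le1}|z|^2\,\nu(\mathrm dz)$ of $m$ are bounded. Thus $m(B_R)\ge\frac12$ for some $R\ge1$. For $|z|>2R$ we obtain $p_1(z)\ge c_2\,\varepsilon|z|^{-d-2}$, and hence
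\[
f(z)\le c_3+\log\tfrac1\varepsilon+(d+2)\log|z| .
\]
Altogether,
\[
C_{d,\alpha}-\frac d\alpha\le c_4\,\varepsilon\int_{|z|\le2R}|z|^{4-d-\alpha}\dd z+c_4\,\varepsilon\int_{|z|>2R}\frac{\log\frac e\varepsilon+\log|z|}{|z|^{d+1}}\dd z\le c\,\varepsilon\log\frac e\varepsilon .
\]
For $\alpha<1$, the same bounds on $f$ hold with constants depending on $\alpha$, and they show that $C_{d,\alpha}$ is finite.
\end{proof}

\end{document}
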